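\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb,hyperref}
\usepackage[letterpaper,margin=3cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathcal B}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\im}{\operatorname{Im}}
\allowdisplaybreaks

\begin{document}

\title[Barron Regularity by Separation of Variables]{Elliptic Regularity in Barron Spaces by Separation of Variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a recent theorem of Wojtowytsch. On a rectangle, a harmonic function with Barron boundary data need not be Lipschitz continuous or in $H^2$, yet it lies within distance $\eps$ of Barron functions of norm $O(|\log\eps|)$ which satisfy either the equation or the boundary condition exactly. We obtain both approximations by truncating the classical sine series. A single tail estimate gives the regularity and the error bounds. The Barron norm is controlled by averaging ridge functions, and the logarithm is the Lebesgue constant of the truncation.
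\end{abstract}

\maketitle

\section{Introduction}

Neural PDE solvers such as the Deep Ritz method \cite{EY18} ask one network to satisfy a differential equation and a boundary condition at once. How large its weights have to be is a question of regularity theory. For networks with one hidden ReLU layer, the size of the weights is measured by the norm of the \emph{Barron space} $\B$, and the basic test case is
\begin{equation}\label{eq problem}
\left\{\begin{array}{rll}\Delta u&=\Delta U&\text{in }\Omega\\ u&=g&\text{on }\partial\Omega\end{array}\right.
\qquad\text{with } U,g\in\B .
\end{equation}
Wojtowytsch \cite[Theorem 1]{Woj26} found that on a rectangle the solution can leave $\B$, but only by a logarithm. The purpose of this note is a simpler proof of that result, which we state in the following form.

\begin{theorem}[The Dirichlet problem with Barron data]\label{theorem main}
Let $U,g\in\B$ and $M=\|U\|_\B+\|g\|_\B$.
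\begin{enumerate}
\item On every bounded open set $\Omega\subseteq\R^d$, problem \eqref{eq problem} has exactly one weak solution $u^*\in g+H^1_0(\Omega)$.
\end{enumerate}
Now let $\Omega=(0,a)\times(0,b)$. The estimates below hold for all $q\in[1,\infty)$ and $p\in[1,2)$, with implicit constants which depend only on $a$ and $b$.
\begin{enumerate}
\setcounter{enumi}{1}
\item We have $\|u^*\|_{L^\infty(\Omega)}\le(\|g\|_\B+2\|U\|_\B)(1+\sqrt{a^2+b^2})$. Moreover $u^*\in W^{1,q}(\Omega)$, $u^*-U\in W^{2,p}(\Omega)$ and
\[
\|\nabla u^*\|_{L^q(\Omega)}+\|\nabla u^*\|_{L^q(\partial\Omega)}\lesssim Mq,\qquad
\|D^2(u^*-U)\|_{L^p(\Omega)}\lesssim M(2-p)^{-1/p}.
\]
For $U=0$ and $g(x,y)=|x-a/2|$, the solution is not in $W^{1,\infty}(\Omega)$, not in $H^2(\Omega)$, and not the restriction of a Barron function.

\item For every $\eps\in(0,1/2)$ there is $u_\eps\in\B$ with $u_\eps=g$ on $\partial\Omega$ and $\|u_\eps\|_\B\lesssim M|\log\eps|$ whose error $v=u_\eps-u^*$ satisfies
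\begin{equation}\label{eq errors}
\begin{aligned}
\|v\|_{C(\overline\Omega)}&\lesssim M\eps^2,&
\|\nabla v\|_{L^q(\Omega)}&\lesssim Mq\,\eps^{2/q},\\
\|\nabla v\|_{L^q(\partial\Omega)}&\lesssim Mq\,\eps^{1/q},\qquad&
\|D^2v\|_{L^p(\Omega)}&\lesssim M(2-p)^{-1/p}\eps^{\frac{2-p}p}.
\end{aligned}
\end{equation}
The estimate on $\partial\Omega$ holds with constant one.

\item For every $\eps\in(0,1/2)$ there is $\tilde u_\eps\in\B\cap(U+H^2(\Omega))$ with $\Delta\tilde u_\eps=\Delta U$ in $\Omega$ and
\[
\|\tilde u_\eps\|_\B\lesssim M|\log\eps|,\qquad \|D^2(\tilde u_\eps-U)\|_{L^2(\Omega)}\lesssim M\sqrt{|\log\eps|},
\]
whose error $v=\tilde u_\eps-u^*$ also satisfies \eqref{eq errors}.
\end{enumerate}
\end{theorem}

The four bounds \eqref{eq errors} imply the longer lists of error estimates in \cite{Woj26}. With the factor $M$ omitted, the comparison is as follows.
\begin{itemize}
\item For $v$ in $L^\infty(\Omega)$, $L^q(\Omega)$ and $L^q(\partial\Omega)$, the rates there are $\eps$, $\eps|\log\eps|$ or $q\eps$. All are $\gtrsim\eps^2$.
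\item For $\nabla v$ in $L^q(\Omega)$, they are $\eps^2|\log\eps|$ ($q=1$) and $(q+\frac1{q-1})\eps^{2/q}$ ($q>1$) in part (3), and $\frac{\eps}{2-q}$ ($q<2$), $\eps\sqrt{|\log\eps|}$ ($q=2$) and $(q+\frac1{q-2})\eps^{2/q}$ ($q>2$) in part (4). All are $\gtrsim q\eps^{2/q}$.
\item For $\nabla v$ in $L^q(\partial\Omega)$ in part (4), they are $\eps|\log\eps|$ ($q=1$) and $(q+\frac1{q-1})\eps^{1/q}$ ($q>1$). Both are $\gtrsim q\eps^{1/q}$. The remaining rates agree with ours.
\end{itemize}

Two formulas in \cite[Theorem 1]{Woj26} cannot hold as printed, and we have stated their intended versions. First, the bound for the harmonic part $u^*-U$ in part (2) is printed with $D^2u^*$ on the left and only $\|g\|_\B$ on the right. This agrees with ours for $U=0$. In general both changes are needed: $D^2u^*$ is a singular measure if $g=U=|x-a/2|$, and $u^*-U=-xy$ if $g=0$ and $U=xy$ on $\Omega$. Second, the $L^2$-bound on the Hessian in part (4) is printed for $\tilde u_\eps-u^*$, which is not in $H^2(\Omega)$ in the example of part (2). The half-plane lemma behind it bounds the harmonic approximant itself, as we do.

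The proof in \cite{Woj26} starts from the explicit solution for one neuron on a half-plane. It regularizes that function in two different ways and estimates each regularization norm by norm, using fractional Sobolev embeddings and interpolation for one of the Barron bounds. It then passes to quadrants by reflection, to rectangles by a corrector and higher order elliptic regularity, and to general data by approximation and compactness.

We work on the rectangle and with general data from the start. The sine coefficients of the data on each side are $O(n^{-2})$, and this decay alone gives the Sobolev estimates (Lemma \ref{lemma tails}). Adding up the Barron norms of the first $N$ modes would only give the bound $O(N)$. Instead, we write their sum as an average of ridge functions (Lemma \ref{lemma ridge}). The problem becomes one-dimensional, and in one dimension truncation costs a factor $\log N$.

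Several of these ingredients have a history. Separation of variables and the Lebesgue constants \cite[Chapter II]{Zyg59} are classical, and the average in Lemma \ref{lemma ridge} is the usual lifting of traces, which goes back to Gagliardo \cite{Gag57}. E and Wojtowytsch \cite{EW20} bound Barron norms by averaging against a kernel for equations on the whole space, and they give a counterexample to Barron regularity on balls in dimension $d\ge3$. For a single neuron, our average produces the homogeneous Barron functions used on the half-plane in \cite{VW24,Woj26}. The removal of corner values by a bilinear function also appears in \cite{Woj26}, and our counterexample exhibits the singularity identified there. For \emph{spectral} Barron norms, which do add up the modes one by one, trigonometric expansions on cubes with homogeneous boundary conditions are used in \cite{LLW21,CH25}.

Section \ref{section review} collects the standard facts we need, Section \ref{section proof} contains the proof, and Section \ref{section discussion} comments on it. The constant one in part (3) is checked in the appendix.

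\section{Review of concepts and notation}\label{section review}

\subsection{Sobolev spaces and Fourier series}
A weak solution of \eqref{eq problem} is a function $u\in g+H^1_0(\Omega)$ with $\int_\Omega\nabla(u-U)\cdot\nabla\varphi=0$ for all $\varphi\in H^1_0(\Omega)$. A function in $H^1(\Omega)\cap C(\overline\Omega)$ which vanishes on $\partial\Omega$ belongs to $H_0^1(\Omega)$ \cite[Theorem 9.17]{Bre11}. Gradients on the boundary of a rectangle are understood as traces from the inside.

For $2\le q<\infty$ and $q'=q/(q-1)$, the Hausdorff--Young inequality \cite[Chapter XII, \S2]{Zyg59} states that $\|\sum d_ne^{inx}\|_{L^q(0,2\pi)}\le(2\pi)^{1/q}(\sum|d_n|^{q'})^{1/q'}$. We also use the elementary bounds
\begin{equation}\label{eq sums}
\sum_{n\ge N}n^{-1-\alpha}\le\Big(1+\frac1\alpha\Big)N^{-\alpha},\qquad
\sum_{n\ge N}e^{-2ny}\le e^{-Ny}\sum_{n\ge1}e^{-ny}\le\frac{e^{-Ny}}y
\end{equation}
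for $N\ge1$ and $\alpha,y>0$. The choice $\alpha=1/(q-1)$ gives
\begin{equation}\label{eq HY}
\Big\|\sum_{n\ge N}d_ne^{inx}\Big\|_{L^q(0,2\pi)}\le q\,\Big(\frac{2\pi}N\Big)^{1/q}\sup_{n\ge N}n|d_n|,\qquad 2\le q<\infty.
\end{equation}
By taking real and imaginary parts, the same bound holds for real cosine and sine series.

\subsection{Barron spaces}
Let $\sigma(s)=\max\{s,0\}$. A function $v$ on $\R^d$ belongs to $\B$ if
\[
v(z)=\int\sigma(w\cdot z+\beta)\dd\nu(w,\beta)\qquad\text{with}\quad\int\sqrt{|w|^2+\beta^2}\dd|\nu|(w,\beta)<\infty
\]
for a finite signed measure $\nu$, and $\|v\|_\B$ is the infimum of the second integral over all such $\nu$. By the homogeneity of $\sigma$, this is the norm of \cite{Woj26} with the outer weight absorbed into the measure. We write $\|v\|_{\B(\Omega)}$ for the infimum of $\|V\|_\B$ over all $V$ which equal $v$ on $\overline\Omega$. For complex functions we add the norms of the real and imaginary parts.

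The following facts are clear for one neuron and follow in general by integration.
\begin{itemize}
\item We have $|v(z)|\le\|v\|_\B\sqrt{1+|z|^2}$, and $v$ has Lipschitz constant at most $\|v\|_\B$.
\item A fixed invertible affine change of variables changes $\|v\|_\B$ by at most a constant factor.
\item On a line parametrized by arc length, the second derivative of $v$ is a measure of total variation at most $\|v\|_\B$. (For one neuron it is zero or a point mass of size at most $|w|$.)
\item On a rectangle, $\nabla v$ has bounded variation; see also \cite{RW26}. It therefore has a trace, which is bounded by the Lipschitz constant.
\end{itemize}
Conversely, Taylor's formula turns functions of one variable into networks, as in \cite[Example 4.1]{EW22}. If $F\in C[-L,L]$ and $F''$ is a finite measure on $(-L,L)$, then
\begin{equation}\label{eq taylor}
F(s)=F(-L)\,\sigma(1)+F'(-L+)\,\sigma(s+L)+\int_{(-L,L)}\sigma(s-r)\dd F''(r),\qquad |s|\le L.
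\end{equation}
In particular, $1$, $x$, $y$ and $xy=\frac14(x+y)^2-\frac14(x-y)^2$ have finite Barron norm on every rectangle.

\section{Proof of Theorem \ref{theorem main}: Separation of variables with Barron data}\label{section proof}

We first prove two lemmas on trigonometric series, one for Sobolev norms and one for the Barron norm. We apply them to data on a single side, and then add up the four sides. Until Section \ref{section four sides}, the domain is $R=(0,\pi)\times(0,b)$ and constants may depend on $b$.

\subsection{Tails of sine series}

\begin{lemma}\label{lemma tails}
Let $N\ge1$ and $v(x,y)=\sum_{n\ge N}\sin(nx)\,\psi_n(y)$, where the real functions $\psi_n\in C^2[0,b]$ satisfy $|\psi_n^{(k)}(y)|\le M n^{k-2}e^{-ny}$ for $k=0,1,2$. Then for all $q\in[1,\infty)$ and $p\in[1,2)$
\begin{equation}\label{eq tails}
\begin{aligned}
\|v\|_{C(\overline R)}&\lesssim MN^{-1},&
\|\nabla v\|_{L^q(R)}&\lesssim Mq\,N^{-\frac1q},\\
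\|\nabla v\|_{L^q(\partial R)}&\lesssim Mq\,N^{-\frac1{2q}},\qquad&
\|D^2v\|_{L^p(R)}&\lesssim M(2-p)^{-1/p}N^{-\frac{2-p}{2p}},
\end{aligned}
\end{equation}
and the series converges in each of these senses.
\end{lemma}

\begin{proof}
We may take $M=1$, and it suffices to treat finite sums. Indeed, the estimates for finite sums show that the partial sums are Cauchy in all four senses. The limit of their gradients on $\partial R$ is the trace of $\nabla v$, since the trace is continuous on $W^{1,1}(R)$.

{\bf Values.} We have $|v|\le\sum_{n\ge N}n^{-2}\le2/N$.

{\bf First derivatives.} Let $r=2q\geq 2$, and note that $\|e^{-ny}\|_{L^r(0,b)}\le n^{-1/r}$. We use \eqref{eq HY} on horizontal segments, and the triangle inequality and \eqref{eq sums} on vertical ones:
\[
\|\nabla v(\cdot,y)\|_{L^r(0,\pi)}\lesssim rN^{-1/r}e^{-Ny},\qquad
\|\nabla v(x,\cdot)\|_{L^r(0,b)}\lesssim\sum_{n\ge N}n^{-1-1/r}\lesssim rN^{-1/r}.
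\]
Hence $\|\nabla v\|_{L^r(\partial R)}\lesssim rN^{-1/r}$. Taking the $L^r$-norm in $y$ of the first bound gives $\|\nabla v\|_{L^r(R)}\lesssim rN^{-2/r}$. H\"older's inequality passes from $L^r$ to $L^q$.

{\bf Second derivatives.} By Parseval's identity and \eqref{eq sums},
\begin{equation}\label{eq parseval}
\|D^2v(\cdot,y)\|_{L^2(0,\pi)}^2\lesssim\sum_{n\ge N}e^{-2ny}\le\frac{e^{-Ny}}y.
\end{equation}
H\"older's inequality in $x$ now yields
\[
\|D^2v\|^p_{L^p(R)}\lesssim\int_0^\infty y^{-p/2}e^{-Ny/2}\dd y=\Gamma\Big(\frac{2-p}2\Big)\Big(\frac N2\Big)^{-\frac{2-p}2}\lesssim\frac{N^{-\frac{2-p}2}}{2-p}.\qedhere
\]
\end{proof}

\subsection{Averages of ridge functions}
For a continuous $2\pi$-periodic function $F$ whose second derivative is a measure, let $[F]$ be the total variation of $F''$ over one period.

\begin{lemma}\label{lemma ridge}
Let $\phi$ be a Schwartz function on $\R$ and let $F(x)=\sum_{n\ne0}\gamma_ne^{inx}$ satisfy $[F]<\infty$. Then
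\[
\Big\|\sum_{n\neq0}\gamma_n\,e^{inx}\phi(ny)\Big\|_{\B(R)}\le C(\phi,b)\,[F].
\]
\end{lemma}

\begin{proof}
By Fourier inversion, $\phi(s)=\int_\R e^{its}\rho(t)\dd t$ for a Schwartz function $\rho$. Since $\gamma_n=O(n^{-2})$, we may interchange sum and integral:
\[
\sum_{n\ne0}\gamma_n\,e^{inx}\phi(ny)=\int_\R F(x+ty)\,\rho(t)\dd t.
\]
Both $F$ and $F'$ have mean zero, so $|F|+|F'|\lesssim[F]$. Insert \eqref{eq taylor} with $s=x+ty$ and $L=\pi+b|t|$. For each $t$, the neurons have parameters of size $\lesssim1+|t|$, and their coefficients have total mass $\lesssim(1+|t|)[F]$ by periodicity. The Barron norm is therefore $\lesssim[F]\int_\R(1+|t|)^2|\rho(t)|\dd t$.
\end{proof}

\subsection{Data on one side}\label{section one side}
Let $f\in C[0,\pi]$ be real with $f(0)=f(\pi)=0$, and assume that $f''$ is a measure on $(0,\pi)$ of total variation at most $M$. Two integrations by parts give
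\begin{equation}\label{eq coefficients}
f(x)=\sum_{n\ge1}c_n\sin(nx),\qquad c_n=-\frac2{\pi n^2}\int_{(0,\pi)}\sin(ns)\dd f''(s),\qquad|c_n|\le\frac{2M}{\pi n^2}.
\end{equation}
Put $s_n(y)=\sinh(n(b-y))/\sinh(nb)$ and fix a real, even $\chi\in C_c^\infty(-b,b)$ with $\chi(0)=1$. For $N\ge2$ we define
\begin{gather*}
h=\sum_{n\ge1}c_n\sin(nx)\,s_n(y),\qquad
\tilde h_N=\sum_{1\le n<N}c_n\sin(nx)\,s_n(y),\\
h_N=\tilde h_N+\sum_{n\ge N}c_n\sin(nx)\,\chi(ny).
\end{gather*}
Thus $\tilde h_N$ drops the high frequencies of $h$, while $h_N$ keeps their boundary values.

\begin{lemma}\label{lemma side}
\begin{enumerate}
\item The function $h$ satisfies \eqref{eq tails} with $N=1$, and the differences $h-h_N$ and $h-\tilde h_N$ satisfy \eqref{eq tails} as written.
\item The functions $h$ and $\tilde h_N$ are harmonic in $R$. The functions $h$ and $h_N$ equal $f$ on the bottom side of $R$ and vanish on the other three sides.
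\item We have $\|D^2\tilde h_N\|_{L^2(R)}\lesssim M\sqrt{\log N}$ and $\|\tilde h_N\|_{\B(R)}+\|h_N\|_{\B(R)}\lesssim M\log N$.
\end{enumerate}
\end{lemma}

\begin{proof}
{\bf First claim.} For $k=0,1,2$ and $0\le y\le b$ we have $|s_n^{(k)}(y)|\le n^ke^{n(b-y)}/\sinh(nb)\lesssim n^ke^{-ny}$. The $k$-th derivative of $\chi(ny)$ is also $\lesssim n^ke^{-ny}$, as $\chi$ has compact support. By \eqref{eq coefficients}, Lemma \ref{lemma tails} applies to all three functions, with $CM$ in place of $M$.

{\bf Second claim.} The series converge uniformly and $\sin(nx)s_n(y)$ is harmonic. Both $s_n(y)$ and $\chi(ny)$ equal $1$ at $y=0$ and $0$ at $y=b$.

{\bf Third claim.} As in \eqref{eq parseval}, $\|D^2\tilde h_N\|_{L^2(R)}^2\lesssim M^2\sum_{n<N}\int_0^be^{-2ny}\dd y\lesssim M^2\log N$.

For the Barron norms, extend $f$ to an odd $2\pi$-periodic function. Odd reflection creates no jump in $f'$, so $[f]\le2M$. Consider
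\[
F_N(x)=\sum_{1\le n<N}c_ne^{inx}=\frac i\pi\int_{-\pi}^\pi K_N(s)f(x-s)\dd s,\qquad K_N(s)=\sum_{1\le n<N}e^{ins}.
\]
The geometric sum satisfies $|K_N(s)|\le\min\{N,\pi/|s|\}$ for $|s|\le\pi$. Hence
\begin{equation}\label{eq lebesgue}
[F_N]\le\|K_N\|_{L^1(-\pi,\pi)}\,[f]\lesssim M\log N.
\end{equation}
Since $\chi$ is even, Lemma \ref{lemma ridge} with $\phi=\chi$ and $F=f-\im F_N$ gives $\|h_N-\tilde h_N\|_{\B(R)}\lesssim M\log N$.

Next, fix a Schwartz function $\phi$ with $\phi(s)=e^{-s}$ for $s\ge0$. Its values for $s<0$ play no role when all frequencies are positive. We apply Lemma \ref{lemma ridge} to $F_N$ and to $e^{inx}$ and take imaginary parts:
\[
\Big\|\sum_{1\le n<N}c_n\sin(nx)\,e^{-ny}\Big\|_{\B(R)}\lesssim M\log N,\qquad\|\sin(nx)\,e^{-ny}\|_{\B(R)}\lesssim n^2.
\]
By reflection, also $\|\sin(nx)\,e^{-n(b-y)}\|_{\B(R)}\lesssim n^2$. The identity
\[
s_n(y)=e^{-ny}+\frac{e^{-nb}e^{-ny}-e^{-n(b-y)}}{2\sinh(nb)}
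\]
now shows that
\[
\|\tilde h_N\|_{\B(R)}\lesssim M\log N+\sum_{n\ge1}\frac{n^2|c_n|}{\sinh(nb)}\lesssim M\log N.\qedhere
\]
\end{proof}

\subsection{Data on four sides}\label{section four sides}

\begin{proof}[Proof of Theorem \ref{theorem main}]
{\bf Step 1: Existence and uniqueness.} The function $G=g-U$ is Lipschitz and thus in $H^1(\Omega)$. By Poincar\'e's inequality and the Riesz representation theorem, there is exactly one $u_0\in H^1_0(\Omega)$ with $\int_\Omega\nabla u_0\cdot\nabla\varphi=-\int_\Omega\nabla G\cdot\nabla\varphi$ for all $\varphi\in H^1_0(\Omega)$. This is part (1), with $u^*=g+u_0$.

{\bf Step 2: Decomposition.} Let $\Omega=(0,a)\times(0,b)$, and let $P\in\operatorname{span}\{1,x,y,xy\}$ agree with $G$ at the four corners. Then $P$ is harmonic and its coefficients are $\lesssim M$, so $\|P\|_{C^2(\overline\Omega)}+\|P\|_{\B(\Omega)}\lesssim M$. On each side $S$, the function $G-P$ vanishes at the endpoints. Since $P$ is affine on $S$, the second derivative of $G-P$ along $S$ has total variation at most $\|G\|_\B\le M$.

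Let $T$ be a similarity with ratio $\lambda=|S|/\pi$ which maps a rectangle $(0,\pi)\times(0,b')$ onto $\Omega$ and its bottom side onto $S$. Then $f(x)=\lambda^{-1}(G-P)(T(x,0))$ is as in Section \ref{section one side}, with the same $M$. We carry $h,h_N,\tilde h_N$ to $\Omega$ by $v\mapsto\lambda\,v\circ T^{-1}$ and call the results $h^S,h_N^S,\tilde h_N^S$. This preserves harmonicity and the length of gradients, and it changes our norms by factors which are bounded in terms of $a,b$ alone.

By Lemma \ref{lemma side}, $H=P+\sum_Sh^S$ lies in $H^1(\Omega)\cap C(\overline\Omega)$, is harmonic, and equals $G$ on $\partial\Omega$. Hence $H-G\in H^1_0(\Omega)$, and by uniqueness
\[
u^*=U+H=U+P+\sum_Sh^S.
\]

{\bf Step 3: Regularity.} The maximum principle gives $|H|\le\max_{\partial\Omega}|G|$, so
\[
\|u^*\|_{L^\infty(\Omega)}\le(\|g\|_\B+2\|U\|_\B)\sqrt{1+a^2+b^2}\le(\|g\|_\B+2\|U\|_\B)\big(1+\sqrt{a^2+b^2}\big).
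\]
The other estimates of part (2) follow from Lemma \ref{lemma side}(1) and $|\nabla U|\le M$.

{\bf Step 4: Approximation.} Let $N=\lceil K\eps^{-2}\rceil$, where $K\ge1$ depends only on $a,b$, so that $\log N\lesssim|\log\eps|$. On $\overline\Omega$ we set
\[
u_\eps=U+P+\sum_Sh_N^S,\qquad\tilde u_\eps=U+P+\sum_S\tilde h_N^S.
\]
Since $N^{-1}\le\eps^2$, Lemma \ref{lemma side}(1) gives \eqref{eq errors} for both errors. By Lemma \ref{lemma side}(2), $u_\eps=g$ on $\partial\Omega$ and $\Delta\tilde u_\eps=\Delta U$ in $\Omega$. Lemma \ref{lemma side}(3) gives the $H^2$-bound for $\tilde u_\eps-U$ and shows that both functions extend to $\R^2$ with Barron norm $\lesssim M|\log\eps|$. So far $K=1$ would do. Appendix \ref{appendix constant} shows that a larger $K$ yields the constant one in part (3).

{\bf Step 5: The counterexample.} After rescaling, we may assume that $a=\pi$. Let $U=0$ and $g=|x-\pi/2|=\sigma(x-\pi/2)+\sigma(\pi/2-x)$. Then $P=\pi/2$, the vertical sides contribute nothing, and $f''=2\delta_{\pi/2}$ on the horizontal sides. By \eqref{eq coefficients},
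\[
u^*=\frac\pi2-\frac4\pi\sum_{n\text{ odd}}\frac{\sin(n\pi/2)}{n^2}\,\sin(nx)\,k_n(y),\qquad
k_n(y)=s_n(y)+s_n(b-y)=\frac{e^{-ny}+e^{-n(b-y)}}{1+e^{-nb}}.
\]
Since $k_n(y)\ge e^{-ny}/2$, Parseval's identity gives $\|\partial_x^2u^*\|^2_{L^2(\Omega)}\gtrsim\sum_{n\text{ odd}}1/n=\infty$. For $0<y<b/4$ we have $-k_n'(y)\gtrsim ne^{-ny}$, and therefore
\begin{equation}\label{eq blow up}
\partial_yu^*(\pi/2,y)\gtrsim\sum_{n\text{ odd}}\frac{e^{-ny}}n=\frac12\log\frac{1+e^{-y}}{1-e^{-y}}\ge\frac12\log\frac1y.
\end{equation}
As $\nabla u^*$ is continuous in $\Omega$, it follows that $u^*\notin W^{1,\infty}(\Omega)$. In particular, no Barron function agrees with $u^*$ in $\Omega$.
\end{proof}

\section{Discussion: The logarithm and the corners}\label{section discussion}

In this proof, the growth of the Barron norm has a single source, the $L^1$-norm of the kernel $K_N$ in \eqref{eq lebesgue}. Because that growth is logarithmic, any fixed power of $1/\eps$ is an affordable number of modes. This is why the rough bounds of Lemma \ref{lemma tails} suffice for both approximations.

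{\bf Optimality.} The order $|\log\eps|$ cannot be improved. In the example of Step 5, integrating \eqref{eq blow up} gives $u^*(\pi/2,\delta)-u^*(\pi/2,0)\ge c\,\delta\log(1/\delta)$ for some $c>0$ and all small $\delta$. If $V\in\B$ and $\|V-u^*\|_{L^\infty(\Omega)}\le\delta$, then the Lipschitz constant of $V$, and hence $\|V\|_\B$, is at least $c\log(1/\delta)-2$.

{\bf Corners.} The corrector in \cite{Woj26} is handled by $H^3$-regularity on the rectangle, which in general requires compatibility conditions at the corners. For instance, the solution of $\Delta u=1$ with zero boundary values is not in $H^3$, since the trace of $\partial_x^2u\in H^1$ would jump from $0$ to $1$ at each corner. The sine series needs no such regularity result. Like the reflection argument of \cite{Woj26}, it does depend on the rectangular geometry.

\appendix

\section{The constant in the boundary estimate}\label{appendix constant}

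Let $q\ge2$. In the setting of Section \ref{section one side}, write
\[
v=h-h_N=\sum_{n\ge N}c_n\sin(nx)\,\theta_n(y),\qquad\theta_n(y)=s_n(y)-\chi(ny).
\]
By Lemma \ref{lemma tails}, the trace of $\nabla v$ can be computed term by term. We have $\theta_n(0)=0$ and $\theta_n'(0)=-n\coth(nb)$. On the bottom side, therefore, $\partial_xv=0$ and $\partial_yv=-\sum_{n\ge N}nc_n\coth(nb)\sin(nx)$. If $N$ is so large that $\coth(Nb)\le\pi/2$, then \eqref{eq HY} and \eqref{eq coefficients} bound the $L^q$-norm of $\nabla v$ on this side by $Mq(2\pi/N)^{1/q}$.

Moreover, $|\theta_n(y)|\lesssim\min\{ny,e^{-ny}\}\lesssim ny\,e^{-ny}$. On the vertical sides, where $\partial_yv=0$, this and \eqref{eq sums} give $|\nabla v|\lesssim My\sum_{n\ge N}e^{-ny}\lesssim Me^{-Ny/2}$. On the top side, $|\nabla v|\lesssim M\sum_{n\ge N}e^{-nb}\lesssim Me^{-Nb}$. On these three sides the $L^q$-norm of $\nabla v$ is thus $\lesssim MN^{-1/q}$, without a factor $q$.

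The change of variables in Step 2 preserves $|\nabla v|$ and multiplies arc length by a constant. Each side $S$ of $\Omega$ is the bottom side for exactly one of the four pieces. Hence there is $C=C(a,b)\geq 1$ such that, for all $N\geq C$,
\[
\|\nabla(u_\eps-u^*)\|_{L^q(S)}\le M(q+C)\Big(\frac CN\Big)^{1/q}\le Mq\,\Big(\frac{Ce^C}N\Big)^{1/q},
\]
where we used $1+C/q\le e^{C/q}$. Put $\ell=\max\{1,|\partial\Omega|\}$ and choose $K=16\,\ell\,Ce^C$ in Step 4. Summing $q$-th powers over the four sides, we obtain
\[
\|\nabla(u_\eps-u^*)\|_{L^q(\partial\Omega)}\le Mq\,\Big(\frac{\eps^2}{4\ell}\Big)^{1/q}\le Mq\,\eps^{1/q},\qquad q\ge2.
\]
For $1\le q<2$, H\"older's inequality and the case $q=2$ give the bound $\ell^{1/2}\cdot2M\big(\eps^2/(4\ell)\big)^{1/2}=M\eps\le Mq\,\eps^{1/q}$.\qed

\end{document}
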